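\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{The Second-Order Term for Set Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When every set has at most $k$ elements, weighted Set Cover can be approximated within $H_k=\ln k+O(1)$, and Trevisan showed that a factor of $\ln k-C\ln\ln k$ is hard for some constant $C$. Is the $\ln\ln k$ term real, and if so, what is its coefficient?

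We answer this for the task of estimating the optimum of an arbitrary instance exposed to a little noise. Delete each element independently with probability $\eta$, where $\eta$ may be as small as $1/\polylog k$. Then with high probability the standard LP has integrality gap at most $\ln k-\ln\ln k+O(\ln\ln\ln k)$. Conversely, a factor of $\ln k-\ln\ln k-\ln\ln\ln k-O(1)$ is NP-hard under randomized reductions, with or without noise. Whether the upper bound holds without noise remains open.

The upper bound comes from the spread lemma and is non-constructive. We show that no local algorithm gets below $\ln k-\ln\ln\ln k-O(1)$. Finally, starting from Unique Games, we find the worst-case threshold $(1\pm o(1))f(1-k^{-1/f})$ when each element lies in at most $f$ sets, and we raise the hardness of Steiner Tree from $96/95$ to $49/48$.
\end{abstract}

\section{Introduction}

An instance of (weighted) $k$-Set Cover consists of a universe $U$ and a family $\cS$ of subsets of size at most $k$, each with a weight $w(S)>0$. The goal is to cover $U$ by sets of least total weight. The greedy algorithm pays at most $H_k=1+\frac12+\dots+\frac1k$ times the value of the standard LP relaxation~\cite{Joh74,Lov75,Chv79}. In the other direction, Trevisan~\cite{Tre01} adapted Feige's reduction~\cite{Fei98} to show that a factor of $\ln k-C\ln\ln k$ is NP-hard, for an unspecified constant $C$.

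Much effort has gone into beating $H_k$. For unit weights, semi-local search gives $H_k-\frac12$~\cite{DF97}, and packing-based algorithms give $H_k-0.6402+O(1/k)$~\cite{FY11}. For general weights, Hassin and Levin~\cite{HL05} saved $\Omega(1/k^8)$, and Gupta, Lee, and Li~\cite{GLL23} saved $\Omega((\log k)^2/k)$ by non-oblivious local search. All of these savings are bounded, while Trevisan's result leaves room for a saving of order $\ln\ln k$. Gupta, Lee, and Li asked whether this gap can be closed. (Slav\'ik's bound of $\ln|U|-\ln\ln|U|+O(1)$ for unit weights~\cite{Sla97} does not help, since $|U|$ can be arbitrarily larger than $k$.)

We close the gap to within $O(\ln\ln\ln k)$ for the problem of estimating the optimum, once the instance is slightly perturbed. Start from any instance, delete each element independently with probability $\eta$, and let $U_\eta$ be the set of survivors. This model is in the spirit of smoothed analysis~\cite{ST04}; hardness under such random deletions was studied in~\cite{BRS16}. For $V\sse U$, write $\opt(V)$ and $\lp(V)$ for the least weight of an integral and of a fractional cover of $V$. Throughout the paper $k$ is sufficiently large, and $O(\cdot)$ hides absolute constants.

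\begin{theorem}\label{thm:main}
For every weighted $k$-Set Cover instance and every $\eta\in(0,1)$, with probability at least $1-2/\ln k$,
\[
\opt(U_\eta)\le\big(\ln k-\ln\ln k+\ln\ln(e/\eta)+2\ln\ln\ln k+12\big)\cdot\lp(U_\eta).
\]
\end{theorem}

One might expect deleting an $\eta$ fraction of every set to lower the ratio by about $\eta$. Instead it lowers it by nearly $\ln\ln k$, and the dependence on $\eta$ is only doubly logarithmic. Even for $\eta=\exp(-(\ln k)^{0.99})$ the saving is $\Omega(\ln\ln k)$. Our second result sharpens Trevisan's bound and shows that the saving in Theorem~\ref{thm:main} is the right one. Say that an algorithm \emph{estimates} a quantity within $\rho$ if, with probability at least $2/3$, its output lies between that quantity and $\rho$ times it.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{NP}\sse\mathrm{BPP}$, no polynomial-time algorithm estimates $\opt(U)$ for unweighted $k$-Set Cover within
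\[
\ln k-\ln\ln k-\ln\ln\ln k-O(1).
\]
The same holds for $\opt(U_\eta)$, for every fixed rational $\eta\le 1/2$.
\end{theorem}

Hence for $1/\polylog k\le\eta\le1/2$, the threshold for estimating $\opt(U_\eta)$ in polynomial time is
\[
\ln k-\ln\ln k\pm O(\ln\ln\ln k),
\]
and solving the LP attains it. This also constrains worst-case hardness proofs. A reduction that brings the coefficient of $\ln\ln k$ below $1$ must produce instances whose gap does not survive the deletion of a vanishing random fraction of the elements.

Theorem~\ref{thm:main} falls short of a worst-case approximation algorithm in two ways. It needs some noise, and it shows that a cheap cover exists without finding one. Could a better rounding scheme or local search find it? Our third result says that no algorithm acting within a bounded radius can, however large the radius is. (Local algorithms are defined in Section~\ref{sec:local}.)

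\begin{theorem}\label{thm:local}
For every $r$, every $\eta\in[0,1/2]$, and every $r$-local algorithm, there is an unweighted $k$-Set Cover instance on which the algorithm uses at least $(\ln k-\ln\ln\ln k-O(1))\cdot\opt(U)$ sets in expectation to cover $U_\eta$.
\end{theorem}

This makes $k$-Set Cover a natural candidate for a problem where estimating the optimum is easier than approximating it, in the sense of Feige and Jozeph~\cite{FJ15}.

Finally, the method behind Theorem~\ref{thm:hard} gives two more worst-case bounds when we start from Unique Games~\cite{Kho02}. Suppose each element lies in at most $f$ sets, and let $\tau(f,k):=f(1-k^{-1/f})$, which interpolates between the classical ratios $f$ and $\ln k$. Saket and Sviridenko~\cite{SS12} achieved a ratio of at most $\tau(f,k)+1$, and for $f=\Theta(\log k)$ they proved hardness $\Omega(\log k/(\log\log k)^2)$. We show that their algorithm is asymptotically optimal as $f,k\to\infty$. We also improve the $96/95$ hardness of Steiner Tree~\cite{CC08}. A proof of the Unique Games Conjecture was recently announced~\cite{Ope26}; we keep it as a hypothesis, and use it only here.

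\begin{theorem}\label{thm:ugc}
Assume the Unique Games Conjecture and $\mathrm{NP}\not\sse\mathrm{BPP}$. For every $f\ge3$, unweighted $k$-Set Cover with each element in at most $f$ sets cannot be approximated in polynomial time within $\big(1-\frac{2\ln\ln k}{\ln k}\big)\tau(f,k)-2$. Moreover, Steiner Tree cannot be approximated in polynomial time within $49/48$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:upper}, Theorems~\ref{thm:hard} and~\ref{thm:ugc} in Section~\ref{sec:lower}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}.

\section{Set Cover with Noise}\label{sec:upper}

From now on let $\ell:=\ln k$. A \emph{fractional cover} of $V\sse U$ is a vector $x\ge0$ with $\sum_{S\ni u}x_S\ge1$ for all $u\in V$. We use the greedy bound in its set-by-set form~\cite{Chv79}: for every fractional cover $x$ of $V$,
\begin{equation}\label{eq:greedy}
\opt(V)\le\sum_{S\in\cS}w(S)\,x_S\,H_{|S\cap V|}.
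\end{equation}
Let $R:=U\setminus U_\eta$ be the deleted elements. For a function $\pi$ on $U$ we write $\pi(V):=\sum_{u\in V}\pi(u)$.

The plan is to run randomized rounding and stop early, when each set still has about $\ell/\polylog\ell$ uncovered elements. A typical outcome is of no use, since hardly any of these elements get deleted. However, we may choose the outcome after seeing $R$. We show that in some cheap outcome, the leftover elements are either easy to cover or almost entirely inside $R$.

\subsection{The Spread Lemma}

A random subset $Q$ of $U$ is \emph{$\sigma$-spread} if $\Pr[T\sse Q]\le\sigma^{|T|}$ for every $T\sse U$. The spread lemma~\cite{ALWZ21,FKNP21} says that a random set of density well above $\sigma$ contains most of some outcome of $Q$. We need the following weighted form.

\begin{lemma}[Weighted Spread Lemma]\label{lem:spread}
Let $\pi:U\to\mathbb{R}_{>0}$ and $\delta,\eta\in(0,1)$. Let $\cQ$ be the support of a $\sigma$-spread random set, and let $R$ contain each element independently with probability $\eta$. Then
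\[
\Pr\big[\pi(Q\setminus R)>\delta\,\pi(Q)\text{ for all }Q\in\cQ\big]\le\sum_{s\ge1}\Big(\frac{e\sigma}{\delta\eta}\Big)^s.
\]
\end{lemma}

This is a variant of the selector-process theorem of Park and Pham~\cite{PP24}. To get these parameters, we give a proof in Appendix~\ref{app:spread}, following the argument of Bednorz, Martynek, and Meller~\cite{BMM22}.

\subsection{Rounding into the Noise}

We first treat small $\eta$, and compare against the LP value before the deletions.

\begin{theorem}[Small Noise]\label{thm:small}
Let $0<\eta\le\ell^{-2}$ and $L:=\ln(1/\eta)$. With probability at least $1-\eta$,
\[
\opt(U_\eta)\le(\ell-\ln\ell+\ln L+\ln\ln\ell+9)\cdot\lp(U).
\]
\end{theorem}

\begin{proof}
We may assume $U\neq\emptyset$. Let $x$ be an optimal fractional cover of $U$, and let $Z>0$ be its weight. Set
\[
\Lambda:=\frac{\ell}{16L},\qquad \lambda:=\frac{\Lambda}{\ln\Lambda},\qquad t:=\ln\frac k\lambda,\qquad\delta:=\frac1\ell.
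\]
If $\Lambda<e$, the claimed factor exceeds $H_k$ and \eqref{eq:greedy} suffices. So assume $\Lambda\ge e$, which gives $1\le\lambda\le\Lambda\le\ell$ and $\ell/2\le t\le\ell$. Consider the following experiment:
\begin{quote}
Put each set $S$ into $\cA$ independently with probability $1-e^{-tx_S}$, and let $M$ be the set of elements that $\cA$ misses. Call $S$ \emph{crowded} if $|S\cap M|>\Lambda$. Let $Q$ consist of those $u\in M$ for which the crowded sets containing $u$ have total $x$-value less than $1/2$.
\end{quote}

\emph{The cost.} Clearly $\E[w(\cA)]\le tZ$. Each element is missed with probability at most $e^{-t}=\lambda/k$, so $\E|S\cap M|\le\lambda$ for every $S$. Taking $2x_S$ on the crowded sets gives a fractional cover of $M\setminus Q$. For $j>\Lambda$ we have $H_j\le1+\ln j\le j(1+\ln\Lambda)/\Lambda\le2j/\lambda$, so \eqref{eq:greedy} yields
\[
\E[\opt(M\setminus Q)]\le\sum_S2w(S)x_S\cdot\frac{2\,\E|S\cap M|}{\lambda}\le4Z.
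\]
Let $\pi(u)$ be the least weight of a set containing $u$. Then $\pi(u)\le\sum_{S\ni u}w(S)x_S$, so $\pi(U)\le kZ$ and $\E[\pi(Q)]\le\lambda Z\le Z/\delta$. Therefore
\[
Y:=w(\cA)+\opt(M\setminus Q)+\delta\,\pi(Q)
\]
has expectation at most $(t+5)Z$. Call an outcome \emph{cheap} if $Y\le(t+6)Z$. By Markov's inequality, the outcome is cheap with probability at least $1/(t+6)\ge\eta$.

\emph{The spread.} Fix a nonempty $T\sse U$ that is contained in $Q$ for at least one outcome. In that outcome, each element of $T$ gets $x$-value more than $1/2$ from uncrowded sets, and each uncrowded set contains at most $\Lambda$ elements of $T$. Hence
\[
\frac{|T|}2\le\sum_{S\text{ uncrowded}}x_S\,|S\cap T|\le\Lambda\sum_{S:\,S\cap T\ne\emptyset}x_S.
\]
The two ends of this inequality do not depend on the outcome. Since $t/(2\Lambda)\ge4L$, we get
\[
\Pr[T\sse Q]\le\Pr[T\sse M]=\exp\Big(-t\sum_{S:\,S\cap T\neq\emptyset}x_S\Big)\le\exp\Big(-\frac{t|T|}{2\Lambda}\Big)\le\eta^{4|T|}.
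\]
Conditioning on a cheap outcome multiplies probabilities by at most $1/\eta$. So under this conditioning, $Q$ is $\eta^3$-spread.

\emph{The cover.} Apply Lemma~\ref{lem:spread} with $\sigma=\eta^3$. Here $e\sigma/(\delta\eta)=e\ell\eta^2\le\eta/2$, so the sum in the lemma is at most $\eta$. Thus with probability at least $1-\eta$ over $R$, some cheap outcome has $\pi(Q\setminus R)\le\delta\,\pi(Q)$. For this outcome, take $\cA$, an optimal cover of $M\setminus Q$, and a cheapest set for each element of $Q\setminus R$. Together they cover $U\setminus R$ and weigh at most $Y\le(t+6)Z$. Finally,
\[
t+6=\ell-\ln\ell+\ln L+\ln16+\ln\ln\Lambda+6\le\ell-\ln\ell+\ln L+\ln\ln\ell+9.\qedhere
\]
\end{proof}

\subsection{The Gap of the Surviving Instance}

It remains to allow larger $\eta$, and to replace $\lp(U)$ by $\lp(U_\eta)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta':=\min\{\eta,\ell^{-2}\}$. Delete elements in two stages, first with probability $(\eta-\eta')/(1-\eta')$ and then with probability $\eta'$. Fix the set $V$ of survivors of the first stage, so that $U_\eta=V_{\eta'}$. We have $\ln\ln(1/\eta')\le\ln\ln(e/\eta)+\ln\ln\ell+1$. So Theorem~\ref{thm:small}, applied to the instance restricted to $V$, shows that with probability at least $1-\ell^{-2}$,
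\[
\opt(U_\eta)\le\rho\cdot\lp(V),\qquad\text{where }\rho:=\ell-\ln\ell+\ln\ln(e/\eta)+2\ln\ln\ell+10.
\]
Let $y$ be an optimal dual solution for $V$. Its restriction to $U_\eta$ is still dual feasible, so $\lp(U_\eta)\ge y(U_\eta)$. The second stage removes expected dual value $\eta'\lp(V)$. By Markov's inequality, $\lp(U_\eta)\ge(1-1/\ell)\lp(V)$ with probability at least $1-1/\ell$. If $\rho\le H_k$, then $\rho/(1-1/\ell)\le\rho+2$ and we are done. If $\rho>H_k$, the theorem follows from \eqref{eq:greedy}.
\end{proof}

At $\eta=1/k$, the deleted elements can be covered one by one at expected cost $\pi(U)/k\le\lp(U)$. So up to an additive constant, the noiseless question is the case $\eta=1/k$. This is exactly where the term $\ln\ln(e/\eta)$ cancels our saving.

\section{Tight Hardness Results}\label{sec:lower}

Our reductions have two steps. The first produces $m$ sets and a \emph{random element}, that is, an efficiently samplable random list of the sets containing it. The second step is the following:
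\begin{quote}
Given a parameter $N$, draw $n:=\lfloor kN/2\rfloor$ independent random elements. Discard every element that lies in a set containing more than $k$ of them.
\end{quote}
The result is an unweighted $k$-Set Cover instance, which we call the \emph{sampled instance}. Sampling constraints to reduce degrees is a standard device~\cite{Tre01,LM24}. The point here is to sample once from the whole construction, rather than separately inside each gadget. The alphabet size then enters $k$ only through its logarithm, and the degree of the underlying game does not enter at all.

\begin{lemma}[Sampling]\label{lem:sample}
Let $10\le N\le m$, $c\ge1$, and $\eps k\ge100\,c\ln(em/N)$. Suppose the random element lies in at most $k$ sets, lies in any given set with probability at most $1/N$, and is missed by any given collection of at most $cN$ sets with probability at least $\eps$. Then for every $\eta\in[0,1/2]$, the sampled instance has $\opt(U_\eta)>cN$ with probability at least $0.9$.
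\end{lemma}

\begin{proof}
Toss the deletion coins for all $n$ elements, including the discarded ones. For a fixed collection of at most $cN$ sets, the number of elements that are missed and not deleted is binomial with mean at least $\eps n/2$. By a Chernoff bound, it is at most $\eps n/4$ with probability at most $e^{-\eps n/16}\le(em/N)^{-2cN}$, using $n\ge kN/3$. There are at most $(em/N)^{cN}$ such collections. So with probability at least $0.99$, each of them misses more than $\eps n/4$ undeleted elements.

A given set contains at most $k/2$ elements in expectation, so it contains $k$ or more with probability at most $e^{-k/6}$. An element is thus discarded with probability at most $ke^{-k/6}\le\eps/1000$, as $\eps\ge100/k$. By Markov's inequality, with probability at least $0.99$ at most $\eps n/10$ elements are discarded. When both events occur, every collection misses an element of $U_\eta$.
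\end{proof}

\subsection{Hardness from Label Cover}

A Label Cover instance is a biregular bipartite graph with sides $V_1$ and $V_2$, alphabets $\Sigma$ for $V_1$ and $\Gamma$ for $V_2$, and a map $\psi:\Sigma\to\Gamma$ on each edge. A labeling satisfies an edge $(v,z)$ if $\psi$ sends the label of $v$ to the label of $z$. The \emph{value} is the largest fraction of edges that a labeling satisfies. We use the following consequence of the PCP theorem and parallel repetition~\cite{ALMSS98,Raz98,Fei98}: for every $\gamma\in(0,1/2]$, it is NP-hard to distinguish value $1$ from value at most $\gamma$, with alphabets of size $\gamma^{-O(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For a large absolute constant $C$, set
\[
c:=\ell-\ln\ell-\ln\ln\ell-C,\qquad q:=\lceil\ell\rceil,\qquad B:=2q^3,\qquad\gamma:=\frac1{q^3B^2}.
\]
Then $|\Sigma|=\ell^{O(1)}$. Let $N:=|V_1|$, which we may assume is large. We create a set $S_{v,a}$ for each $v\in V_1$ and $a\in\Sigma$, so $m=N|\Sigma|$. The random element follows Feige's multi-prover construction~\cite{Fei98}:
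\begin{quote}
Pick a uniform $z\in V_2$, and $q$ independent uniform edges $(v_1,z),\dots,(v_q,z)$, with maps $\psi_1,\dots,\psi_q$. Pick a uniform function $\phi:\Gamma\to[q]$. Put the element in $S_{v_i,a}$ whenever $\phi(\psi_i(a))=i$.
\end{quote}
The element lies in at most $q|\Sigma|\le k$ sets. Each $v_i$ is uniform in $V_1$, so it lies in a given set with probability at most $q\cdot\frac1N\cdot\frac1q=\frac1N$.

Suppose the value is $1$, and take the $N$ sets given by a satisfying labeling. If $z$ has label $b$, then the set chosen at $v_{\phi(b)}$ contains the element. So the sampled instance always has $\opt(U)\le N$. (In particular, if a sampled element lies in no set, the reduction can reject at once.)

Now suppose the value is at most $\gamma$. Fix a collection $\cF$ of at most $cN$ sets, and let $L_v:=\{a:S_{v,a}\in\cF\}$, so that $\E|L_{v_i}|\le c\le q$. Let $G$ be the event that $|L_{v_i}|\le B$ for all $i$ and the sets $\psi_i(L_{v_i})$ are pairwise disjoint. It can fail in two ways.
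\begin{itemize}
\item Some $L_{v_i}$ has size more than $B$. By Markov's inequality, this has probability at most $q^2/B=1/(2q)$.
\item For some $i\ne j$, both lists have size at most $B$ and their images meet. Let $\beta$ be the probability of this for a fixed pair. Label each $v$ by a random member of $L_v$. Label each $z$ by picking a random incident edge and projecting a random member of the list at its other end. (For empty lists, use any label.) This satisfies a $\beta/B^2$ fraction of the edges or more in expectation, so $\beta\le B^2\gamma$. Summing over pairs gives at most $1/(2q)$.
\end{itemize}
Hence $\Pr[G]\ge1-1/q$, and $\E[\sum_i|L_{v_i}|\mid G]\le cq^2/(q-1)$. The element is missed exactly when $\phi(b)\neq i$ for all $i$ and all $b\in\psi_i(L_{v_i})$. Once the edges are fixed and $G$ holds, these conditions are independent, and each has probability $1-1/q\ge e^{-1/(q-1)}$. By Jensen's inequality, $\cF$ misses the element with probability at least
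\[
\Big(1-\frac1q\Big)\exp\Big(-\frac{cq^2}{(q-1)^2}\Big)\ge e^{-c-4}=:\eps,
\]
where we used $q^2/(q-1)^2\le1+3/q$ and $c\le q$.

We have $\eps k=e^{C-4}\ell\ln\ell$, while $100\,c\ln(e|\Sigma|)=O(\ell\ln\ell)$. So for large $C$, Lemma~\ref{lem:sample} gives $\opt(U_\eta)>cN$ with probability at least $0.9$, including when $\eta=0$. An estimate within $c$ therefore distinguishes the two cases with constant advantage.
\end{proof}

\subsection{Bounded Frequency and Steiner Tree}

A unique game is a Label Cover instance in which every map $\psi$ is a bijection. The Unique Games Conjecture~\cite{Kho02,KR08} states that for every $\zeta>0$ there is an alphabet size for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$.

Let $\Omega$ be a finite set with the uniform measure. For $g:\Omega^\Gamma\to[0,1]$, the low-degree influence $\Inf_b^{\le s}(g)$ is the sum of $\|g_J\|_2^2$ over the Efron--Stein components $g_J$ with $b\in J$ and $|J|\le s$. It is convex in $g$, it is at most $1$, and its sum over $b$ is at most $s$. We use a special case of a theorem of Mossel, in the way that Austrin and Mossel~\cite{AM09} use it for constraint satisfaction.

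\begin{theorem}[Mossel~\cite{Mos10}]\label{thm:mossel}
Let $\mu$ be a distribution on $\Omega^f$ with full support, whose coordinates are uniform and pairwise independent. For every $\xi>0$ there are $\beta,s>0$ such that the following holds for all finite $\Gamma$. Draw $x^1,\dots,x^f\in\Omega^\Gamma$ so that the columns $(x^1_b,\dots,x^f_b)$ are independent samples of $\mu$. If $g:\Omega^\Gamma\to[0,1]$ has $\Inf_b^{\le s}(g)<\beta$ for all $b$, then $\E\prod_ig(x^i)\ge(\E g)^f-\xi$.
\end{theorem}

\begin{lemma}[Frequency $f$]\label{lem:dense}
Assume the Unique Games Conjecture, and let $f\ge3$ and $\xi\in(0,1)$. Given $m$ sets and a random element that lies in at most $f$ of them, and in any given one with probability at most $f/m$, it is NP-hard to distinguish these two cases:
\begin{enumerate}
\item[(a)] some $m/(f-1)$ sets miss the element with probability at most $2\xi$;
\item[(b)] for all $p\in[0,1]$, any collection of at most $pm$ sets misses it with probability at least $(1-p)^f-2\xi$.
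\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega:=[f-1]$ and $\alpha:=1/(f-1)$. Draw a vector in $\Omega^f$ as follows. With probability $\alpha^2$, set all coordinates to $1$. Otherwise set one random coordinate to $1$, and draw the others independently and uniformly from $\Omega\setminus\{1\}$. A coordinate equals $1$ with probability $\alpha^2+(1-\alpha^2)/f=\alpha$, and two coordinates both do with probability $\alpha^2$. So the coordinates are uniform and pairwise independent. Let $\mu$ be this distribution with probability $1-\xi$, and the uniform distribution otherwise. Take $\beta,s$ from Theorem~\ref{thm:mossel}, and $\zeta<\min\{\xi/f,\ \xi\beta^2/(4s)\}$.

Given a unique game, create a set $S_{v,x}$ for each $v\in V_1$ and $x\in\Omega^\Sigma$. For the random element, pick $z$ and $f$ independent edges $(v_i,z)$ as before, and draw $x^1,\dots,x^f$ as in Theorem~\ref{thm:mossel}. Put the element in the sets $S_{v_i,\,x^i\circ\psi_i}$. Each of these is uniform among the $m$ sets.

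If a labeling satisfies a $1-\zeta$ fraction of the edges, take every $S_{v,x}$ where $x$ equals $1$ at the label of $v$. The element is covered whenever all $f$ edges are satisfied and the column at the label of $z$ contains a $1$. This fails with probability at most $f\zeta+\xi\le2\xi$, which gives (a).

Suppose the value is at most $\zeta$, and fix a collection of at most $pm$ sets. Let $g_v(x)$ indicate that $S_{v,x}$ is not in it, and let $g_z(x)$ be the average of $g_v(x\circ\psi)$ over the edges $(v,z)$. The element is missed with probability $\E_z\E\prod_ig_z(x^i)$. If $\Inf_b^{\le s}(g_z)\ge\beta$, then by convexity at least a $\beta/2$ fraction of the edges at $z$ have $\Inf_{\psi^{-1}(b)}^{\le s}(g_v)\ge\beta/2$. Label such a $z$ by $b$, and label each $v$ by a random one of its at most $2s/\beta$ coordinates of influence at least $\beta/2$. This satisfies at least a $\beta^2/(4s)$ fraction of the edges at $z$ in expectation. By the choice of $\zeta$, at most a $\xi$ fraction of the vertices $z$ are of this kind. So by Theorem~\ref{thm:mossel} and Jensen's inequality, the element is missed with probability at least $\E_z(\E g_z)^f-2\xi\ge(1-p)^f-2\xi$.
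\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ugc}]
Since $\ell-\ell^2/(2f)\le\tau(f,k)\le\ell$, we may assume $f\le\lceil\ell^2\rceil$ at a loss of $1/2$ in the ratio. Let $N:=m/f$ and $c:=\tau(f,k/\ell^2)$, so that $(1-c/f)^f=\ell^2/k$. Form the sampled instance from Lemma~\ref{lem:dense}, with $\xi$ sufficiently small in terms of $f$ and $k$. In case (b), Lemma~\ref{lem:sample} applies with $\eps=\ell^2/(2k)$, and gives $\opt(U)>cN$ with probability at least $0.9$. In case (a), with probability at least $0.99$ the given sets miss at most $200\xi n$ elements, which we cover one by one. As $\xi\to0$, the ratio between the two cases tends to $c(f-1)/f>c-1$. The function $\tau(f,k)$ is concave in $\ln k$ and vanishes at $\ln k=0$, so $c\ge(1-2\ln\ell/\ell)\,\tau(f,k)$. This proves the first claim.

For Steiner Tree, take $f=11$, draw $n:=\lceil2.77m\rceil$ elements, and discard none. In case (a), $0.1m+200\xi n$ sets suffice with probability at least $0.99$. In case (b), for small $\xi$, any $0.16m$ sets miss a random element with probability at least $0.84^{11}-2\xi>0.1469$. They cover all $n$ elements with probability at most $0.8531^{2.77m}<e^{-0.44m}$. By the entropy bound there are fewer than $e^{0.4397m}$ collections of at most $0.16m$ sets, so with high probability none is a cover.

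Now apply the standard reduction (see~\cite{BP89}). Take the incidence graph with unit lengths, and add a root adjacent to every set. The terminals are the root and the elements. A Steiner tree that uses $j$ sets has $n+j$ edges, and it exists exactly when some $j$ sets form a cover. As $\xi\to0$ and $m\to\infty$, the ratio between the two cases tends to $2.93/2.87>49/48$.
\end{proof}

\section{Lower Bounds for Local Algorithms}\label{sec:local}

Give each vertex of the incidence graph an independent random \emph{label}. The label consists of a uniform number in $[0,1]$ and, for an element, the coin that says whether it is deleted. An \emph{$r$-local algorithm} decides whether to pick a set $S$ from the isomorphism type of the labeled ball of radius $r$ around $S$. It must always cover the undeleted elements, and the rule may depend on $k$ in any way. On bounded-degree instances such as ours, local algorithms can solve the LP to any fixed accuracy~\cite{KMW06}, round it randomly, and then run any bounded number of parallel rounds of greedy or local-search moves.

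We use the overlap-gap method of Gamarnik and Sudan~\cite{GS17}, with correlated runs arranged in a tree as in Huang and Sellke~\cite{HS22}. Related barriers are known for random SAT~\cite{BH21} and for independent sets in hypergraphs of fixed uniformity~\cite{DW24}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Set
\[
d:=\lceil\ell^2\rceil,\qquad h:=\lceil\log_2(d\ell)\rceil,\qquad c:=\ell-\ln(200\ln d)=\ell-\ln\ln\ell-O(1).
\]
We consider two random instances with $n=kN$ elements and $m=dN$ sets. All $o(1)$ terms refer to $N\to\infty$.
\begin{enumerate}
\item In the \emph{planted} instance, the sets are the blocks of $d$ independent random partitions of the elements into blocks of size $k$. Its optimum is $N$.
\item In the \emph{uniform} instance, each element makes $d$ independent uniform choices of a set to belong to, and we condition on every set being chosen exactly $k$ times.
\end{enumerate}
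Both are configuration models of bounded degree. So in both, the ball of radius $r$ around a given set is, with probability $1-o(1)$, a ball in the $(k,d)$-biregular tree. Let $p$ be the probability that the algorithm picks the root of this tree. On the planted instance it picks $(pd+o(1))N$ sets in expectation, so it suffices to show $pd>c$. Suppose not. By also picking extra sets at random, we may assume $pd=c$. We derive a contradiction on the uniform instance.

\emph{Many correlated covers.} Call two labelings \emph{$\theta$-correlated} if, independently at each vertex, they share one label with probability $\theta$ and have independent labels otherwise. Let $\Delta(\theta)$ be $d$ times the probability that the root of the tree is picked under the first labeling and not under the second. This is a polynomial in $\theta$, with $\Delta(1)=0$ and $\Delta(0)=c(1-p)\ge h$. So there are $1=\theta_0>\theta_1>\dots>\theta_h\ge0$ with $\Delta(\theta_i)=i$.

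We build one labeling for each leaf of a complete binary tree of height $h$. For each vertex of the incidence graph, draw a height $I\in\{0,\dots,h\}$ with $\Pr[I\ge i]=\theta_i$. Then draw one independent label for each subtree of height $I$, and use it at all leaves of that subtree. If the lowest common ancestor of leaves $a$ and $b$ has height $i(a,b)$, their labelings are $\theta_{i(a,b)}$-correlated.

Let $\cF_a$ be the output of the algorithm under the labeling at leaf $a$. Given the instance, the decisions of a set are independent of those of all but boundedly many other sets. By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:pattern}
|\cF_a|=(c+o(1))N\quad\text{and}\quad|\cF_b\setminus\cF_a|=(i(a,b)+o(1))N\qquad\text{for all leaves }a,b.
\end{equation}
Let $J_u$ be the set of leaves at which the element $u$ is not deleted. Then $\cF_a$ covers $u$ for every $a\in J_u$. The sets $J_u$ are independent of the instance, and with probability $1-o(1)$ they satisfy $\sum_u|J_u|\ge2^hn/3$. Fix such a choice of them. We show that with probability $1-o(1)$, no tuple $(\cF_a)$ at all satisfies \eqref{eq:pattern} and has this covering property.

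\emph{Counting the tuples.} The first leaf has at most $\ell N$ sets, which gives at most $(ed/\ell)^{\ell N}\le d^{\ell N}$ choices. Every other leaf is the first leaf in the right subtree of a unique internal node. If that node has height $i$, its collection differs from that of the node's first leaf in at most $3iN$ sets, which gives at most $d^{3iN}$ choices. Since $\ell+\sum_{i\ge1}3i\,2^{h-i}\le7\cdot2^h$, there are at most $d^{\,7\cdot2^hN}$ tuples satisfying \eqref{eq:pattern}.

\emph{A fixed tuple.} First ignore the conditioning, so that the elements are independent. Let $X_u$ be the number of $a\in J_u$ for which $\cF_a$ misses $u$. By \eqref{eq:pattern}, and since $(1-p-i/d)^d\le(1-p)^de^{-i}$,
\begin{align*}
\E X_u&=(1+o(1))\,|J_u|(1-p)^d,\\
\E X_u^2&\le(1+o(1))\,|J_u|(1-p)^d\Big(1+\sum_{i\ge1}2^{i-1}e^{-i}\Big).
\end{align*}
The last bracket is less than $2.4$, and $(1-p)^d\ge e^{-c-c^2/d}\ge e^{-c-1}$. By the Cauchy--Schwarz inequality, $\Pr[X_u>0]\ge|J_u|e^{-c}/7$. So the probability that all $X_u$ vanish is at most
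\[
\exp\big(-2^hN\,ke^{-c}/21\big)=d^{-(200/21)\,2^hN}\le d^{-9\cdot2^hN}.
\]
The event on which we condition has probability
\[
\frac{(km)!}{(k!)^m\,m^{km}}\ge\Big(\frac{k^ke^{-k}}{k!}\Big)^m\ge k^{-m}\ge e^{-2^hN}.
\]
By a union bound, the uniform instance admits a suitable tuple with probability at most $(e/d^2)^{2^hN}=o(1)$. But the algorithm produces one with probability $1-o(1)$, a contradiction.
\end{proof}

\appendix

\section{The Weighted Spread Lemma}\label{app:spread}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Call $R\sse U$ \emph{bad} if $\pi(Q\setminus R)>\delta\,\pi(Q)$ for all $Q\in\cQ$. For $\theta\ge0$, let $\pi_\theta(u):=\min\{\pi(u),\theta\}$. For a bad $R$ and $Q\in\cQ$, consider
\[
g_{R,Q}(\theta):=\pi_\theta(Q\setminus R)-\delta\,\pi_\theta(Q).
\]
This function is continuous and piecewise linear. It vanishes at $0$, and it is a positive constant for large $\theta$. Let $\theta(R,Q)$ be the largest $\theta$ with $g_{R,Q}(\theta)\le0$, and define
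\[
K(R,Q):=\{u\in Q:\pi(u)>\theta(R,Q)\},\qquad T(R,Q):=K(R,Q)\setminus R.
\]
The slope of $g_{R,Q}$ just to the right of $\theta(R,Q)$ is positive, which means that
\begin{equation}\label{eq:head}
|T(R,Q)|>\delta\,|K(R,Q)|.
\end{equation}
In particular $T(R,Q)$ is nonempty. Let $\cT(R)$ be the family of inclusion-minimal sets among $\{T(R,Q):Q\in\cQ\}$. Every $Q\in\cQ$ contains a member of $\cT(R)$, so the spread condition gives $\sum_{T\in\cT(R)}\sigma^{|T|}\ge1$.

Write $P(W):=\eta^{|W|}(1-\eta)^{|U\setminus W|}$. Each $T\in\cT(R)$ is disjoint from $R$, so $P(R)\le\eta^{-|T|}P(R\cup T)$. Therefore
\begin{equation}\label{eq:pairs}
\Pr[R\text{ is bad}]\le\sum_{R\text{ bad}}\ \sum_{T\in\cT(R)}P(R\cup T)\,(\sigma/\eta)^{|T|}.
\end{equation}
It suffices to show that for each $W\sse U$ and $s\ge1$, at most $(e/\delta)^s$ of the pairs $(R,T)$ in this sum have $R\cup T=W$ and $|T|=s$.

Fix one such pair $(R',T')$, say with $T'=T(R',Q')$. Let $\theta':=\theta(R',Q')$ and $K':=K(R',Q')$. Then $K'\sse W$, and $|K'|<s/\delta$ by \eqref{eq:head}. Now let $(R,T)$ be any such pair. All $s$ elements of $T'$ lie in $Q'$ and have $\pi_{\theta'}$-value exactly $\theta'$, so
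\[
\pi_{\theta'}(Q'\setminus R)\le\pi_{\theta'}(Q'\setminus W)+s\theta'=\pi_{\theta'}(Q'\setminus R').
\]
Hence $g_{R,Q'}(\theta')\le g_{R',Q'}(\theta')\le0$, which gives $\theta(R,Q')\ge\theta'$ and $K(R,Q')\sse K'$. It follows that
\[
T(R,Q')\sse K'\setminus R\sse W\setminus R=T.
\]
By the minimality of $T$ these sets are all equal, so $T\sse K'$. Since $T$ determines $R=W\setminus T$, the number of pairs is at most $\binom{|K'|}{s}\le(e/\delta)^s$. Substituting this into \eqref{eq:pairs} and using $\sum_WP(W)=1$ completes the proof.
\end{proof}

\end{document}
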